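\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\NN{\mathcal{N}}
\def\m{\mathfrak{m}}
\def\pa{\partial}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\wt{\widetilde}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Global regularity of a strongly coupled nematic liquid crystal model with kinematic transport effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that kinematic transport prevents singularities in the three dimensional Ericksen--Leslie system when the elastic coupling $\lambda$ is strong. Fix the viscosity, the relaxation rate and a shape parameter $\alpha\neq0$. The initial velocity and the force may be arbitrarily large, and the initial director may differ from a constant by $O(\lambda^{-1/2})$. Then, both in $\R^3$ and in $\T^3$, the solution is smooth for all time once $\lambda$ exceeds a threshold determined by the size of the data. The threshold does not depend on the Ginzburg--Landau parameter, so we also obtain large global strong solutions with a director of unit length.

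\medskip
\noindent{\it Keywords}: Ericksen--Leslie system, global regularity, large data, kinematic transport, resonances.

\medskip
\noindent{\it MR (2020) Subject Classification}: 35B65; 35Q35; 76A15.
\end{abstract}

\section{Introduction}

Let $\Omega$ be $\R^3$ or $\T^3=\R^3/(2\pi\Z)^3$. The subject of this paper is the Ericksen--Leslie system with kinematic transport, for a velocity $u$, a director $d$ and a pressure $P$ on $\Omega\times(0,\infty)$:
\begin{equation}\label{EL}
\left\{\begin{array}{l}
\pa_tu+u\cdot\nabla u+\nabla P=\nu\Delta u-\lambda\nabla\cdot\big(\nabla d\odot\nabla d+S[h,d]\big)+\nabla\cdot V[\nabla u,d]+g,\\[2pt]
\nabla\cdot u=0,\\[2pt]
\pa_td+u\cdot\nabla d-T[\nabla u,d]=\gamma h.
\end{array}\right.
\end{equation}
Here $g$ is a body force, and the molecular field is
\begin{equation}\label{h}
h=\Delta d-f(d),\qquad f(d)=\ve^{-2}(|d|^2-1)d,\qquad 0<\ve\le1.
\end{equation}
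With $Du=\frac12(\nabla u+(\nabla u)^T)$, the kinematic transport and the stresses are
\begin{gather*}
T[\nabla u,d]=\alpha(\nabla u)d-(1-\alpha)(\nabla u)^Td,\qquad S[h,d]=\alpha\,h\otimes d-(1-\alpha)\,d\otimes h,\\
V[\nabla u,d]=\beta_1(d\cdot Du\,d)\,d\otimes d+\beta_2\big((Du\,d)\otimes d+d\otimes(Du\,d)\big).
\end{gather*}
The positive constants $\nu,\gamma,\lambda$ are the viscosity, the relaxation rate and the elastic coupling. The parameter $\alpha\in\R$ describes the shape of the molecules, with $\alpha=0,\frac12,1$ for discs, spheres and rods. For $\beta_1=\beta_2=0$ and $g=0$ this is the system of Du--Wang \cite{DW}. Allowing $\beta_1,\beta_2\ge0$ gives the general Leslie stress under Parodi's relation, as in \cite{WXL2}.

The continuum theory is due to Ericksen \cite{Er} and Leslie \cite{Le}. Lin--Liu \cite{LL95,LL00} constructed global weak solutions of its Ginzburg--Landau form. Whether these are smooth in three dimensions is not known, and there are two kinds of partial answer. The first, modeled on Caffarelli--Kohn--Nirenberg \cite{CKN}, bounds the singular set. This was done by Lin--Liu \cite{LL96} without kinematic transport, by Du--Hu--Wang \cite{DHW} for the co-rotational Beris--Edwards system, and by Du--Wang \cite{DW} for \eqref{EL}, where the parabolic dimension is at most $\frac{15}{7}$. The second gives global smooth solutions if the viscosity is large relative to the data, or if the data are close to an equilibrium. See Lin--Liu \cite{LL95,LL00} and Wu--Xu--Liu \cite{WXL1,WXL2}, and Wang--Zhang--Zhang \cite{WZZ} for $|d|=1$.

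In these works the terms $S$ and $T$ are a difficulty, to be removed by a cancellation. We show that they also have a regularizing effect. Together they generate waves of frequency about $\sqrt\lambda\,|\xi|^2$. When $\lambda$ is large, these waves force the solution to obey, on time average, the product estimates of \emph{two} space dimensions. This rules out singularities for velocities of any size. Two obstacles have to be overcome.
\begin{itemize}
\item The terms of size $\sqrt\lambda$ have coefficients depending on $d$, and they interact with the singular term $f(d)$. We use a higher order energy in which they cancel for every $\ve$. Every cubic term that remains contains a factor $\nabla u$.
\item On $\T^3$ the waves do not decay by dispersion, exact resonances occur, and one component of $d$ does not oscillate at all. We do not classify the resonances or pass to a limit system. Instead we show that nearly resonant frequencies form semialgebraic sets of small volume, and count their lattice points by Davenport's principle \cite{Da}.
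\end{itemize}

The closest earlier argument is that of Babin--Mahalov--Nicolaenko \cite{BMN} for fast rotating fluids. The idea that resonant interactions satisfy two dimensional estimates is theirs; see also \cite{CDGG}. The integration by parts in time is the usual one for fast singular limits \cite{Sc}, and bounding space-time norms by lattice point counts goes back to Bourgain \cite{Bo}. Song \cite{So} used the dispersion due to a large capillarity for compressible Korteweg fluids in the whole space. For liquid crystals, Chen--Wang--Wei--Yang \cite{CWWY} suppress blow-up in two dimensions by an imposed Couette flow. Estimates uniform in $\ve$ on the life span of a strong solution appear in Feng--Hong--Mei \cite{FHM}.

\subsection*{Some notations.}
We write $(\nabla u)_{ij}=\pa_ju_i$, $(\nabla\cdot S)_i=\pa_jS_{ij}$ and $(\nabla d\odot\nabla d)_{ij}=\pa_id\cdot\pa_jd$. Repeated spatial indices are summed. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. We put $\kappa=2\alpha-1$. For every matrix $G$ and all vectors $h,d$,
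\begin{equation}\label{cancel}
S[h,d]:G=h\cdot T[G,d],\qquad V[G,d]:G\ge0.
\end{equation}
Fix a unit vector $e_\infty$, which on $\R^3$ is the value of $d$ at infinity. The force lies in $C_c^\infty(\Omega\times[0,\infty))$. On $\T^3$, velocities and forces have mean zero. We set
\[
W=\Big(u,\ \sqrt\lambda\,\nabla d,\ \frac{\sqrt\lambda}{\sqrt2\,\ve}(|d|^2-1)\Big),\qquad \mathcal G(t)=\|g(t)\|^2+\|g(t)\|_{\dot H^{-1}}^2,
\]
so that $\frac12\|W\|^2$ is the total energy.

\begin{definition}
A \emph{strong solution} is a distributional solution of \eqref{EL} with
\[
u\in L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad d-e_\infty\in L^\infty_tH^2_x\cap L^2_tH^3_x
\]
on bounded time intervals. For $\beta_1=\beta_2=0$, a \emph{weak solution} is a distributional solution, weakly continuous in time, with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $d-e_\infty\in L^\infty_tH^1_x\cap L^2_tH^2_x$ on bounded time intervals, such that
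\begin{equation}\label{EI}
\frac12\|W(t)\|^2+\int_s^t\big(\nu\|\nabla u\|^2+\gamma\lambda\|h\|^2\big)\le\frac12\|W(s)\|^2+\int_s^t\!\!\int_\Omega g\cdot u
\end{equation}
for $s=0$, for almost every $s>0$, and for all $t\ge s$. Its \emph{singular set} $\Sigma$ consists of the points of $\Omega\times(0,\infty)$ having no neighborhood on which $(u,d)$ is smooth.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha\ne0$, $\nu,\gamma>0$, $\beta_1,\beta_2\ge0$ and $R>0$. There are constants $\lambda_0$ and $C$, depending only on these numbers and on $\Omega$, with the following property. Let $\lambda\ge\lambda_0$ and $0<\ve\le1$. Let $u_0\in H^1$ be divergence free, let $d_0-e_\infty\in H^2$, and suppose that
\begin{equation}\label{data}
\|W(0)\|_{H^1}^2+\int_0^\infty\mathcal G(t)\,dt\le R^2.
\end{equation}
Then \eqref{EL}--\eqref{h} has a unique global strong solution with initial value $(u_0,d_0)$. It belongs to $C^\infty(\Omega\times(0,\infty))$, and for all $t\ge0$
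\begin{equation}\label{bound}
\|d(t)\|_\infty+\|W(t)\|_{H^1}^2+\int_t^{t+1}\big(\|\nabla W\|_{H^1}^2+\lambda\|h\|_{H^1}^2\big)\le C.
\end{equation}
\end{theorem}

In particular, every $u_0\in H^1$ and every force $g$ are covered if $d_0\equiv e_\infty$. For the model of \cite{DW} we deduce that the singular set disappears.

\begin{corollary}\label{weak}
Let $\alpha\neq0$ and $\beta_1=\beta_2=0$, and let $(u,d)$ be any weak solution.
\begin{itemize}
\item[(i)] Under the hypotheses of Theorem \ref{main}, $\Sigma=\emptyset$.
\item[(ii)] Let $g=0$. For $R,t_*>0$ there is $\lambda_1=\lambda_1(R,t_*,\ve,\alpha,\nu,\gamma,\Omega)$ such that $\lambda\ge\lambda_1$ and $\|W(0)\|\le R$ imply $\Sigma\subset\Omega\times(0,t_*)$.
\end{itemize}
\end{corollary}

The Ericksen--Leslie system with a unit director is \eqref{EL} with \eqref{h} replaced by
\begin{equation}\label{unit}
|d|=1,\qquad h=\Delta d+|\nabla d|^2d-\frac\kappa\gamma\,(d\cdot Du\,d)\,d.
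\end{equation}
The same threshold works for it.

\begin{theorem}\label{mainunit}
Under the hypotheses of Theorem \ref{main}, suppose also that $|d_0|\equiv1$. Then \eqref{EL}, \eqref{unit} has a global strong solution with initial value $(u_0,d_0)$, and it satisfies \eqref{bound}.
\end{theorem}

To our knowledge these are the first global regularity theorems for either system in three dimensions that allow an arbitrary initial velocity at a fixed viscosity. Kinematic transport is essential for them. If $S$, $T$ and $V$ are deleted, then $d\equiv e_\infty$ solves the director equation and $u$ solves the Navier--Stokes equations, whatever $\lambda$ is. For those equations blow-up under a smooth force was recently announced \cite{OA,LR}.

The effect is also different from a large viscosity. Take $\beta_1=\beta_2=0$ and linearize at $(0,e_\infty)$. A mode $\exp(pt+i\xi\cdot x)$ polarized along $\xi\times e_\infty$ satisfies
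\[
(p+\nu|\xi|^2)(p+\gamma|\xi|^2)+\lambda\alpha^2(\xi\cdot e_\infty)^2|\xi|^2=0.
\]
If $\xi\cdot e_\infty\ne0$ and $\lambda$ is large, its decay rate is $\frac12(\nu+\gamma)|\xi|^2$, which does not grow with $\lambda$.

The results have three restrictions. Condition \eqref{data} keeps $d_0$ within $O(\lambda^{-1/2})$ of a constant. The value $\alpha=0$ is excluded, because the waves just described are then absent. The threshold $\lambda_0$ is not explicit and depends on $R$. Thus we do not decide whether singularities occur for a fixed $\lambda$ and unrestricted data. On $\T^3$ that question contains the Navier--Stokes problem, as the case $d\equiv0$.

Section 2 contains the energy inequalities. Section 3 treats approximate solutions, their limits and uniqueness. The two dimensional product estimate is proved in Section 4, and the main results in Section 5.

\section{Basic and higher order energy inequalities}

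Set $M=\sqrt\lambda$, $k=\sqrt2/\ve\ge\sqrt2$, and
\[
b_j=M\pa_jd,\qquad \sigma=\frac M2(|d|^2-1),\qquad q=k^2\sigma,\qquad H=Mh.
\]
With $b=(b_1,b_2,b_3)$ we then have
\begin{equation}\label{rel}
W=(u,b,k\sigma),\qquad \pa_j\sigma=d\cdot b_j,\qquad H=\pa_jb_j-qd.
\end{equation}
We also write $U=(u,b)$, $Y=(\nabla W,q)$, and
\[
\A=1+\|W\|_{H^1}^2,\qquad \B=\|Y\|_{H^1}^2,\qquad \D=1+\|\nabla u\|^2+\|H\|^2.
\]

Let $\Pi_m$ be the Leray projection followed by the Fourier cut-off to $|\xi|\le m$. All estimates are proved for the approximate system
\begin{equation}\label{app}
\left\{\begin{array}{l}
\pa_tu=\Pi_m\Big(\nu\Delta u-\nabla\cdot\big(u\otimes u+b\odot b+MS[H,d]-V[\nabla u,d]\big)+g\Big),\\[3pt]
\pa_td+u\cdot\nabla d=T[\nabla u,d]+\gamma M^{-1}H,\\[3pt]
(u,d)|_{t=0}=(\Pi_mu_0,d_0),
\end{array}\right.
\end{equation}
where $(b\odot b)_{ij}=b_i\cdot b_j$. Its solutions are smooth for $t>0$ (Lemma \ref{local}).

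We assume \eqref{data} from now on. Positive constants $C,c,C_0,C_1,\dots$ depend only on $\Omega,\alpha,\nu,\gamma,\beta_1,\beta_2,R$. Further dependence is shown by subscripts, as in $C_{L,N}$. Except in Section 3, \emph{no constant depends on $M$, $k$ or $m$}.

\begin{lemma}\label{basic}
On the interval of existence, $\frac{d}{dt}\|W\|^2\le C\mathcal G$ and
\[
\sup_t\|W\|^2+\int\big(\|\nabla u\|^2+\|H\|^2\big)\,dt\le C_0.
\]
\end{lemma}

\begin{proof}
Multiply the equations in \eqref{app} by $u$ and $-MH$. By \eqref{rel}, the $i$-th component of $\nabla\cdot(b\odot b)$ is $b_i\cdot H+\frac12\pa_i(|b|^2+k^2\sigma^2)$. Together with \eqref{cancel}, this gives
\[
\frac12\frac d{dt}\|W\|^2+\nu\|\nabla u\|^2+\gamma\|H\|^2\le\|g\|_{\dot H^{-1}}\|\nabla u\|.\qedhere
\]
\end{proof}

For $L\ge1$, we say that an interval of existence $I=[t_0,t_1]$ satisfies $(\mathrm H_L)$ if
\[
\int_I\D\,dt\le1\qquad\text{and}\qquad\sup_I\A+\int_I\B\,dt\le L.
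\]
Such an interval has length at most $1$.

\begin{lemma}\label{elliptic}
Let $I$ satisfy $(\mathrm H_L)$, and let $M$ be large depending on $L$. Then there is a constant unit vector $e$ such that, with $\theta=M(d-e)$, we have on $I$
\[
\|\theta\|_\infty\le C_L,\qquad \tfrac12\le|d|^2\le2,\qquad \A+\|Y\|^2\le C\D.
\]
\end{lemma}

\begin{proof}
On $\R^3$ take $e=e_\infty$ and use $\|\theta\|_\infty\le C\|b\|_{H^1}$.

On $\T^3$ let a bar denote the spatial mean. Then $M\|d-\bar d\|_\infty\le C\|b\|_{H^1}\le C_L$ and $M\||d|^2-1\|=2\|\sigma\|\le C_L$. Hence $M\big||\bar d|-1\big|\le C_L$. Take $e=\bar d(t_0)/|\bar d(t_0)|$, so that $|\bar\theta(t_0)|\le C_L$. Averaging the director equation gives
\[
\frac{d}{dt}\bar\theta=\overline{T[\nabla u,\theta-\bar\theta]}+\gamma\bar H.
\]
The right side has norm at most $C_L$ in $L^1(I)$. This proves the first bound, and the second follows for large $M$.

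By \eqref{rel} and an integration by parts,
\begin{equation}\label{Hid}
\|H\|^2=\|\nabla b\|^2+\|qd\|^2+2k^2\|\nabla\sigma\|^2+\frac2M\int q|b|^2.
\end{equation}
The last term is at most $\frac14\|q\|^2+CL^2M^{-2}$ in absolute value. Therefore $\|Y\|^2\le C\D$ for large $M$. The bound for $\A$ follows from this and Lemma \ref{basic}.
\end{proof}

\begin{lemma}\label{higher}
Let $I$ satisfy $(\mathrm H_L)$, and let $M$ be large depending on $L$. Then on $I$
\[
\frac{d\A}{dt}+c\B\le C(\NN+\D+\mathcal G),\qquad
\NN:=\int_\Omega\big(|b||\nabla u||\nabla Y|+|\nabla u||\nabla U||Y|\big).
\]
\end{lemma}

\begin{proof}
We write $X\approx X'$ if $|X-X'|\le C\NN+C_LM^{-1}\B$. Since $\||b||Y|\|\le\|b\|_6\|Y\|_3\le C_L\B^{1/2}$,
\begin{equation}\label{err1}
M^{-1}\int\big(|b||Y||\nabla Y|+|b|^2|Y|^2\big)\approx0.
\end{equation}
Let $p$ be a fixed polynomial, and let $b_*,Y_*,u_*$ be scalar components of $b,Y,u$. One integration by parts and \eqref{err1} show that
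\begin{equation}\label{err2}
\int p(d)\,b_*Y_*\,\pa_i\pa_ju_*\approx0.
\end{equation}

Put $D_t=\pa_t+u\cdot\nabla$ and
\[
\Theta_j=\Delta b_j-(\pa_jq)d=\pa_jH+M^{-1}qb_j.
\]
Note that $|H|\le C|Y|$ and $|\Theta_j|\le C|\nabla Y|$. From $\pa_j\sigma=d\cdot b_j$ and $\nabla\cdot u=0$ we get
\[
\frac12\frac d{dt}\big(\|\nabla b\|^2+k^2\|\nabla\sigma\|^2\big)
=-\int\Theta_j\cdot D_tb_j+\int\pa_jq\;b_j\cdot D_td-\int(\pa_lu\cdot\nabla b_j)\cdot\pa_lb_j.
\]
The last two integrals are $\approx0$, by the director equation and \eqref{err1}. Differentiating that equation gives
\[
D_tb_j=MT[\nabla\pa_ju,d]+\gamma\pa_jH+T[\nabla u,b_j]-(\pa_ju_l)b_l.
\]
The last two terms are $O(|b||\nabla u|)$. We have $\int\Theta_j\cdot\pa_jH\approx\|\Theta\|^2$ by \eqref{err1}, and $\int qb_j\cdot T[\nabla\pa_ju,d]\approx0$ by \eqref{err2}. Hence
\begin{equation}\label{dpart}
\frac12\frac d{dt}\big(\|\nabla b\|^2+k^2\|\nabla\sigma\|^2\big)+\gamma\|\Theta\|^2\approx-M\int\pa_jH\cdot T[\nabla\pa_ju,d].
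\end{equation}

Next multiply the velocity equation by $-\Delta u$:
\begin{align*}
\frac12\frac d{dt}\|\nabla u\|^2+\nu\|\nabla^2u\|^2
={}&-\int(\pa_ju\cdot\nabla u)\cdot\pa_ju-\int g\cdot\Delta u\\
&+\int\big(\pa_j(b\odot b)+S[H,b_j]+MS[\pa_jH,d]-\pa_jV\big):\nabla\pa_ju.
\end{align*}
The first integral is $\approx0$. So are those containing $\pa_j(b\odot b)$ and $S[H,b_j]$, by \eqref{err2}. Also $\pa_jV=V[\nabla\pa_ju,d]+O(M^{-1}|b||\nabla u|)$, and the first part has a good sign. By \eqref{cancel}, the term containing $M$ cancels the right side of \eqref{dpart}. Thus
\begin{equation}\label{sum}
\frac12\frac d{dt}\|\nabla W\|^2+\nu\|\nabla^2u\|^2+\gamma\|\Theta\|^2\le C\NN+C_LM^{-1}\B+\|g\|\,\|\Delta u\|.
\end{equation}

Finally, $d\cdot\Delta b_j=\Delta\pa_j\sigma+O(M^{-1}|b||\nabla b|)$. Expanding the square, we obtain
\[
\|\Theta\|^2\ge\|\nabla^2b\|^2+\tfrac12\|\nabla q\|^2+2k^2\|\nabla^2\sigma\|^2-C_LM^{-1}\B.
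\]
With Lemma \ref{elliptic}, this gives $\B\le C(\|\nabla^2u\|^2+\|\Theta\|^2+\D)$ for large $M$. Insert this into \eqref{sum}, absorb $C_LM^{-1}\B$, and add the differential inequality of Lemma \ref{basic}.
\end{proof}

\section{Existence of approximate solutions and uniqueness}

In this section $\lambda$ and $\ve$ are fixed. Constants may depend on them and on the length of the time interval, but not on $m$. The arguments are standard.

\begin{lemma}\label{local}
The system \eqref{app} has a unique maximal solution with
\[
(u,d-e_\infty)\in C([0,T_m);\Pi_mL^2\times H^2),\qquad d-e_\infty\in L^2_{\rm loc}([0,T_m);H^3).
\]
For $t>0$ it is smooth with values in every $H^s$. If $T_m<\infty$, then $\A$ is unbounded on $[0,T_m)$.
\end{lemma}

\begin{proof}
The right side of the first equation, and the expression $T[\nabla u,d]-u\cdot\nabla d-\gamma f(d)$, are Lipschitz on bounded subsets of $\Pi_mL^2\times H^2$, with values in $\Pi_mL^2$ and $H^1$ respectively. Duhamel's formula and the contraction principle give a solution, which continues while its norm in $L^2\times H^2$ is bounded. Parabolic regularity for the director equation gives the smoothness. A bound for $\A$ controls $\|d\|_\infty$, $\|\nabla d\|_{H^1}$ and $\|\pa_td\|$, and hence that norm.
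\end{proof}

\begin{lemma}\label{limit}
Suppose that for all large $m$ we have $T_m=\infty$ and $\sup_t\big(\A(t)+\int_t^{t+1}\B\big)\le L$. Then a subsequence converges to a global strong solution of \eqref{EL}--\eqref{h}. It satisfies the same bound and is smooth for $t>0$.
\end{lemma}

\begin{proof}
By the equations, $\pa_tu$ and $\pa_td$ are bounded in $L^2_tH^{-1}_x$ and $L^2_tH^1_x$. By the Aubin--Lions lemma, along a subsequence $d$ converges locally uniformly and $U$ converges in $L^2_{\rm loc}$. This suffices to pass to the limit, and the bound persists by lower semicontinuity.

For smoothness, let $Z_s=\sum_{1\le|a|\le s}\|\pa^aU\|^2$. Apply $\pa^a$ to \eqref{app} and multiply by $\pa^au$ and $-\lambda\Delta\pa^ad$. The top order terms from $S$ and $T$ cancel by \eqref{cancel}, and the one from $V$ has a good sign. Apart from the force, every other term pairs $\nabla\pa^aU$ with one of the following: $\pa^a$ of a quadratic expression in $U$; $\pa^ap(d)$; or a commutator $[\pa^a,p(d)]\nabla U$. Here $p$ is a polynomial. The commutator is a sum of products $\pa^{a'}\nabla p(d)\,\pa^{a''}U$ with $|a'|+|a''|=|a|$. Since $d$ is bounded, Moser's inequalities bound all three expressions in $L^2$ by $C(1+\|U\|_\infty)\|U\|_{H^s}$. Hence
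\[
Z_s'+cZ_{s+1}\le C_s(1+\|U\|_\infty^2)(1+Z_s).
\]
The hypothesis bounds $Z_2$ and $\|U\|_\infty^2$ in $L^1_{\rm loc}[0,\infty)$. Induction on $s$ then bounds each $Z_s$ on compact subsets of $(0,\infty)$, uniformly in $m$. Time derivatives are read off from the equations.
\end{proof}

The next lemma follows Serrin's weak--strong argument. See Emmrich--Lasarzik \cite{ELa} for bounded domains.

\begin{lemma}\label{unique}
Let $(u,d)$ be a strong solution of \eqref{EL}--\eqref{h} on $[s,\infty)$. Let $(\wt u,\wt d)$ be either a strong solution, or a weak solution for which \eqref{EI} holds from time $s$. If the two agree at time $s$, they agree afterwards.
\end{lemma}

\begin{proof}
Put $w=\wt u-u$ and $\chi=\wt d-d$. Multiply the differences of the equations by $w$ and $\lambda(\chi-\Delta\chi)$. The terms $(w\cdot\nabla\wt d)\cdot\Delta\chi$ and $T[\nabla w,\wt d]\cdot\Delta\chi$ each occur twice, with opposite signs, and $V[\nabla w,\wt d]:\nabla w\ge0$. The remaining integrands are bounded by a constant times
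\begin{multline*}
|w|\big(|w||\nabla u|+|\nabla\chi||\Delta d|+|\chi||\nabla\wt d|\big)\\
+\big(|\nabla w|+|\Delta\chi|+|\chi|\big)\Big(|u||\nabla\chi|+\big(1+|\wt d|^3+|\nabla u|+|\Delta d|\big)|\chi|\Big).
\end{multline*}
Here we used that $V=0$ or $\wt d$ is bounded. By the inequalities of H\"older, Sobolev and Young, $X=\|w\|^2+\lambda\|\chi\|_{H^1}^2$ satisfies
\[
X(t)\le C\int_s^t\big(1+\|u\|_\infty^2+\|\nabla u\|_3^2+\|\Delta d\|_3^2+\|\wt d-e_\infty\|_9^6\big)X.
\]
The coefficient is integrable, so $X=0$.

If $(\wt u,\wt d)$ is only weak, all pairings in this computation are justified by mollification except one, that of its own equations with $(\wt u,-\lambda\Delta\wt d)$. We replace it by \eqref{EI} minus the identity
\[
\frac{\lambda}{4\ve^2}\Big[\int(|\wt d|^2-1)^2\Big]_s^t=\lambda\int_s^t\!\!\int f(\wt d)\cdot\pa_t\wt d.
\]
This identity holds because $\pa_t\wt d\in L^2+L^{5/3}$ and $f(\wt d)\in L^2\cap L^{5/2}$ in space-time. The result is the required pairing, as an inequality in the right direction.
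\end{proof}

\section{A two dimensional product estimate}

Fix $L\ge1$ and $N\ge2$, and let $m\ge N$. Throughout this section $I$ satisfies $(\mathrm H_L)$, $M$ is large enough for Lemma \ref{elliptic}, and $e,\theta$ are given by that lemma. A superscript $N$ denotes the Fourier cut-off to $|\xi|\le N$. Our goal is the following estimate.

\begin{lemma}\label{product}
For $s=0,1$,
\[
\int_I\big\||\nabla^sU^N|\,|\nabla u^N|\big\|^2dt\le C\int_I\|\nabla^sW\|_{H^{1/2}}^2\|\nabla W\|_{H^{1/2}}^2\,dt+\frac{C_{L,N}}M,
\]
where $C$ is independent of $L$ and $N$.
\end{lemma}

The first term on the right is what the embedding $H^{1/2}\subset L^4$ would give in two dimensions. In three dimensions the estimate fails at a fixed time, so the time integral is essential.

Let $\m$ be Lebesgue measure on $\R^3$ if $\Omega=\R^3$, and counting measure on $\Z^3$ if $\Omega=\T^3$. In both cases $|X|$ denotes the Lebesgue measure of a set $X$. Put $\xi_\parallel=\xi\cdot e$ and $\xi_\perp=\xi-\xi_\parallel e$, and let
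\[
\Gamma=\big\{|\xi|\le N:\ \min(|\xi_\parallel|,|\xi_\perp|)\ge(20N^2)^{-1}\big\},\qquad Z=\{|\xi|\le N\}\setminus\Gamma.
\]
Then $|Z|\le1$. The frequencies of the waves are $\omega_0=0$ and
\[
\omega_1=|\alpha||\xi_\parallel||\xi|,\qquad
\omega_2=\Big(|\xi|^2\big(\alpha^2\xi_\parallel^2+(1-\alpha)^2|\xi_\perp|^2\big)+\kappa^2k^2\frac{\xi_\parallel^2|\xi_\perp|^2}{|\xi|^2}\Big)^{1/2}.
\]
We set $\Lambda_0=\Lambda_1=1$ and $\Lambda_2=1+|\kappa|k$.

To keep the estimates uniform in $k$, we replace the component $\theta\cdot e$ by $\sigma$. That is, we use
\[
\vt=\theta+\frac{|\theta|^2}{2M}\,e,\qquad\text{which satisfies}\quad\vt\cdot e=\sigma.
\]
Put $\wt U=(u,\nabla\vt)$ and $\wt W=(u,\nabla\vt,k\sigma)$. By Lemma \ref{elliptic},
\begin{equation}\label{close}
\|\wt W-W\|\le C_LM^{-1}\qquad\text{on }I.
\end{equation}
A scalar function $\phi(t,\xi)$ on $I\times\Gamma$, extended by zero, is called a \emph{wave of type $j\in\{0,1,2\}$ and order $s$} if
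\begin{equation}\label{wave}
|\phi|\le C|\xi|^s\big|\widehat{\wt W}\big|,\qquad\pa_t\phi=\pm iM\omega_j\phi+r,\qquad\int_I\|r\|_{L^2(\m)}\,dt\le C_{L,N}\Lambda_j.
\end{equation}

\begin{lemma}\label{decomp}
For $s=0,1$, the Fourier transform of each component of $\nabla^s\wt U$ is, on $\Gamma$, a sum of at most five waves of order $s$. For the components of $\nabla u$, only types $1$ and $2$ occur.
\end{lemma}

\begin{proof}
Let $\mathcal J\vt=-\Delta\vt+k^2(\vt\cdot e)e$. By \eqref{rel},
\[
H=-\mathcal J\vt+M^{-1}H_1,\qquad H_1=-(|b|^2+\theta\cdot\Delta\theta)e-q\theta.
\]
Hence $MS[H,d]=-MS[\mathcal J\vt,e]+S[H_1,e]+S[H,\theta]$. Moreover,
\[
\pa_t\theta=MT[\nabla u,e]+T[\nabla u,\theta]-u\cdot\nabla\theta+\gamma H,\qquad\pa_t\vt=\pa_t\theta+M^{-1}(\theta\cdot\pa_t\theta)e.
\]
Therefore \eqref{app} takes the form
\begin{equation}\label{lin}
\pa_tu=\Pi_m\big(M\nabla\cdot S[\mathcal J\vt,e]+\nabla\cdot F+g\big),\qquad\pa_t\vt=MT[\nabla u,e]+G.
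\end{equation}
Each term of $F$ and $G$ is bounded by $C_L(|U|^2+|Y|)$. Thus $\int_I(\|F\|+\|G\|)\,dt\le C_L$.

Let $\xi\in\Gamma$. Choose real unit vectors $a_1,a_2$ orthogonal to $\xi$, with $a_1$ parallel to $\xi\times e$ and $a_2$ in the plane spanned by $\xi$ and $e$. Put
\[
J=|\xi|^2\,\mathrm{Id}+k^2e\otimes e,\qquad\tau_j=\alpha\xi_\parallel a_j-(1-\alpha)(a_j\cdot e)\xi.
\]
Then $\tau_1=\alpha\xi_\parallel a_1$, the vector $\tau_2$ lies in the plane of $\xi$ and $e$, and
\[
|\tau_2|^2=\alpha^2\xi_\parallel^2+(1-\alpha)^2|\xi_\perp|^2,\qquad|\tau_2\cdot e|=|\kappa||\xi_\parallel||\xi_\perp|/|\xi|.
\]
Consequently $\tau_1\cdot J\tau_2=0$ and $\tau_j\cdot J\tau_j=\omega_j^2>0$. Define
\[
v_j=\hat u\cdot a_j,\qquad y_j=\frac{J\tau_j\cdot\hat\vt}{\omega_j},\qquad\vt^0=\hat\vt-\sum_{j=1}^2\frac{y_j\tau_j}{\omega_j}.
\]
The Fourier transform of $T[\nabla u,e]$ is $i\sum_jv_j\tau_j$. Using \eqref{cancel} for the stress, we find from \eqref{lin}, with no summation over $j$ in the first line,
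\begin{gather*}
\pa_tv_j=iM\omega_jy_j+a_j\cdot(i\hat F\xi+\hat g),\qquad
\pa_ty_j=iM\omega_jv_j+\frac{J\tau_j\cdot\hat G}{\omega_j},\\
\pa_t\vt^0=\hat G-\sum_{j=1}^2\frac{(J\tau_j\cdot\hat G)\,\tau_j}{\omega_j^2}.
\end{gather*}

If $j=1$, or if $j=2$ and $\kappa=0$, then $J\tau_j=|\xi|^2\tau_j$. In that case $|J\tau_j|/\omega_j=|\xi|$ and $|J\tau_j||\tau_j|/\omega_j^2=1$. If $\kappa\ne0$, then $\omega_2\ge|\xi||\tau_2|$ and $\omega_2\ge k|\tau_2\cdot e|$ give
\[
\frac{|J\tau_2|}{\omega_2}\le|\xi|+k\le C_N\Lambda_2,\qquad\frac{|J\tau_2||\tau_2|}{\omega_2^2}\le1+\frac{|\tau_2|}{|\tau_2\cdot e|}\le C_N\qquad\text{on }\Gamma.
\]
Thus $z_j^\pm=\frac12(v_j\pm y_j)$ and the components of $\vt^0$ satisfy the last two conditions in \eqref{wave}, with types $j$ and $0$ respectively. Finally,
\[
\hat u=\sum_{j=1}^2(z_j^++z_j^-)a_j,\qquad\hat\vt=\sum_{j=1}^2(z_j^+-z_j^-)\frac{\tau_j}{\omega_j}+\vt^0.
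\]
The decomposition of $\hat\vt$ is orthogonal for the inner product defined by $J$. Since $|\widehat{\wt W}|^2=|\hat u|^2+|J^{1/2}\hat\vt|^2$ and $|\xi||\tau_j|\le\omega_j$, the first condition in \eqref{wave} follows.
\end{proof}

The product of a wave of type $i\in\{1,2\}$ and a wave of type $j\in\{0,1,2\}$, with output frequency $\zeta$, has the normalized phase
\begin{equation}\label{phase}
\Phi_\zeta(\xi)=\frac{\pm\omega_i(\xi)\pm\omega_j(\zeta-\xi)}{\max(\Lambda_i,\Lambda_j)}.
\end{equation}
The next lemma says that these phases are uniformly nondegenerate.

\begin{lemma}\label{nondeg}
There is $\eta=\eta(N,\alpha)>0$ such that
\[
\big|\{\xi\in\R^3:\ |\xi|\le N,\ |\Phi_\zeta(\xi)-a|\le\eta\}\big|\le1
\]
for every phase \eqref{phase}, every unit vector $e$, and all $k\ge\sqrt2$, $a\in\R$, $1\le|\zeta|\le2N$.
\end{lemma}

\begin{proof}
The statement is invariant under rotations, so we fix $e$. If it fails, there are counterexamples with $\eta\to0$. The phases are bounded on $\{|\xi|\le N\}$. Along a subsequence, the types and signs are fixed, $a$ and $\zeta$ converge, and $k$ converges in $[\sqrt2,\infty]$. The phases then converge uniformly on $\{|\xi|\le N\}$, and the limit has a level set of measure at least $1$.

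If $\kappa\ne0$ and $k\to\infty$, then $\omega_1/\Lambda_2\to0$ and $\omega_2/\Lambda_2\to\omega_\infty:=|\xi_\parallel||\xi_\perp|/|\xi|$. So, up to a positive factor, the limit is $\varphi(\xi)+\psi(\zeta-\xi)$ with $\zeta\ne0$, and one of the following holds:
\begin{itemize}
\item[(a)] $\varphi\in\{\pm\omega_1,\pm\omega_2\}$ and $\psi\in\{0,\pm\omega_1,\pm\omega_2\}$, for a finite $k\ge\sqrt2$;
\item[(b)] $\varphi,\psi\in\{0,\pm\omega_\infty\}$, and they are not both zero.
\end{itemize}
The functions $\omega_1$, $\omega_\infty$, and also $\omega_2$ when $\alpha=1$, contain the factor $|\xi_\parallel|$. Replace this factor by $\xi_\parallel$. For some choice of the signs there is still a level set of positive measure. Now $\omega_1$ and $\omega_2$ are real analytic on $\R^3\setminus\{0\}$, and $\omega_\infty$ is real analytic off the axis $\R e$. The complement of two lines is connected. By analyticity and continuity,
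\begin{equation}\label{const}
\varphi(\xi)+\psi(\zeta-\xi)\ \text{ is constant on }\R^3.
\end{equation}

In case (a), \eqref{const} and $\zeta\ne0$ force both $\varphi$ and $\psi$ to be smooth at the origin. The function $\omega_1=|\alpha|\xi_\parallel|\xi|$ is not, since it is odd, nonzero and homogeneous of degree two. If $\kappa\ne0$, neither is $\omega_2$. Indeed $\lim_{t\downarrow0}\omega_2(t\xi)/t$ vanishes on $e^\perp$ and on $\R e$ but not identically, so it is not linear. If $\kappa=0$, then $\omega_2=\frac12|\xi|^2$. But neither $|\xi|^2$ nor $|\xi|^2\pm|\zeta-\xi|^2$ is constant.

In case (b), \eqref{const} requires both functions to be nonzero. If $\zeta_\perp\ne0$, then $\psi(\zeta-\cdot)$ is smooth at the origin and $\varphi$ is not. If $\zeta_\perp=0$, then on the plane $\xi_\parallel=0$ the sum equals $\pm\zeta_\parallel|\xi_\perp|(\zeta_\parallel^2+|\xi_\perp|^2)^{-1/2}$, which is not constant. Every case contradicts \eqref{const}.
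\end{proof}

With this $\eta$, define for $1\le|\zeta|\le2N$ and $\ell\in\Z$
\[
X_{\zeta,\ell}=\{\xi\in\Gamma\cap(\zeta-\Gamma):\ \ell\eta\le\Phi_\zeta(\xi)<(\ell+1)\eta\}.
\]

\begin{lemma}\label{thin}
If $X$ is one of the sets $Z$, $\zeta-Z$, $X_{\zeta,\ell}$, then for every ball $B_\rho$ of radius $\rho\ge1$,
\begin{equation}\label{thineq}
\m(X\cap B_\rho)\le C\rho^2.
\end{equation}
The constant depends at most on $\alpha$.
\end{lemma}

\begin{proof}
In each case $|X|\le1$, which settles $\Omega=\R^3$. For $\Omega=\T^3$ we use Davenport's principle \cite{Da}, in the form proved by Barroero--Widmer \cite[Theorem 1.3]{BW}:

\emph{Let $\mathcal X\subset\R^p\times\R^3$ be semialgebraic, with bounded fibers $\mathcal X_y$, $y\in\R^p$. There is a constant $C_{\mathcal X}$ such that, for all $y$,}
\[
\big|\#(\mathcal X_y\cap\Z^3)-|\mathcal X_y|\big|\le C_{\mathcal X}\big(1+V_1(\mathcal X_y)+V_2(\mathcal X_y)\big).
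\]
\emph{Here $V_j$ is the sum of the $j$-dimensional volumes of the projections onto the $j$-dimensional coordinate subspaces.}

The sets $X\cap B_\rho$ are fibers of finitely many such families. The parameters are $e,k,N,\zeta,\eta,\ell$ and the center and radius of the ball. Since $V_j\le C\rho^j$, we obtain \eqref{thineq}.
\end{proof}

Write $[\phi]=\|\langle\xi\rangle^{1/2}\phi\|_{L^2(\m)}$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The next lemma is a version of the restricted convolution estimate of \cite{BMN}.

\begin{lemma}\label{conv}
Suppose that for each $\zeta$ the sets $(E_{\zeta,\ell})_{\ell\in\Z}$ are disjoint and satisfy \eqref{thineq}. Then
\[
\int\sum_\ell\Big(\int_{E_{\zeta,\ell}}|\phi(\xi)\psi(\zeta-\xi)|\,d\m(\xi)\Big)^2d\m(\zeta)\le C[\phi]^2[\psi]^2.
\]
\end{lemma}

\begin{proof}
Denote the left side by $Q(\phi,\psi)^2$. Then $Q$ is subadditive in each argument. Let $\phi_i$ and $\psi_i$ be the restrictions to $\{2^i\le\langle\xi\rangle<2^{i+1}\}$, $i\ge0$. For fixed $\zeta$, the function $\phi_i(\xi)\psi_j(\zeta-\xi)$ is supported in a ball of radius $2^{\min(i,j)+1}$. By the Cauchy--Schwarz inequality, \eqref{thineq} and disjointness,
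\[
Q(\phi_i,\psi_j)\le C2^{\min(i,j)}\|\phi_i\|_{L^2(\m)}\|\psi_j\|_{L^2(\m)}\le C2^{-|i-j|/2}[\phi_i][\psi_j].
\]
Sum over $i$ and $j$ by Schur's test.
\end{proof}

\begin{proof}[Proof of Lemma \ref{product}]
By \eqref{close} and Bernstein's inequality, it is enough to prove the estimate with $\wt U^N$ on the left and $\wt W^N$ on the right. Split the Fourier transform of each component into its part on $Z$ and the waves of Lemma \ref{decomp}. Let $\phi$ be a piece of $\nabla u^N$ and $\psi$ a piece of $\nabla^s\wt U^N$, and put $p_\zeta(t,\xi)=\phi(t,\xi)\psi(t,\zeta-\xi)$. By Plancherel's theorem it suffices to show that
\begin{equation}\label{goal}
\int_I\int\Big|\int p_\zeta(t,\xi)\,d\m(\xi)\Big|^2d\m(\zeta)\,dt\le C\int_I[\phi]^2[\psi]^2\,dt+\frac{C_{L,N}}M.
\end{equation}
If $\phi$ or $\psi$ is supported in $Z$, this follows at each time from Lemmas \ref{thin} and \ref{conv}, with the single set $Z$ or $\zeta-Z$.

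So let $\phi$ and $\psi$ be waves, of types $i\in\{1,2\}$ and $j$. The region $|\zeta|<1$ has bounded $\m$-measure. By the Cauchy--Schwarz inequality it contributes at most $C\int_I[\phi]^2[\psi]^2dt$. For $1\le|\zeta|\le2N$, expand the square as the integral of $p_\zeta(t,\xi)\overline{p_\zeta(t,\xi')}$ over $(\xi,\xi')$. We distinguish two regions, neither of which depends on time.

\emph{Near resonances: $|\Phi_\zeta(\xi)-\Phi_\zeta(\xi')|\le\eta$.} Here $\xi\in X_{\zeta,\ell}$ and $\xi'\in X_{\zeta,\ell'}$ with $|\ell-\ell'|\le1$. The integral over this region is therefore at most
\[
3\sum_\ell\Big(\int_{X_{\zeta,\ell}}|p_\zeta|\,d\m\Big)^2
\]
in absolute value. By Lemmas \ref{thin} and \ref{conv}, its integral in $\zeta$ is at most $C[\phi]^2[\psi]^2$.

\emph{The remaining pairs.} Let $\Lambda=\max(\Lambda_i,\Lambda_j)$. By \eqref{wave},
\[
\pa_tp_\zeta=iM\Lambda\Phi_\zeta\,p_\zeta+r_\zeta,\qquad r_\zeta=r_\phi(\xi)\psi(\zeta-\xi)+\phi(\xi)r_\psi(\zeta-\xi).
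\]
The Cauchy--Schwarz inequality gives, uniformly in $\zeta$,
\[
\sup_I\|p_\zeta\|_{L^1(\m)}\le C_{L,N},\qquad\int_I\|r_\zeta\|_{L^1(\m)}\,dt\le C_{L,N}\Lambda.
\]
Use a prime for evaluation at $\xi'$. Then
\[
iM\Lambda(\Phi_\zeta-\Phi_\zeta')\,p_\zeta\overline{p_\zeta'}=\pa_t\big(p_\zeta\overline{p_\zeta'}\big)-r_\zeta\overline{p_\zeta'}-p_\zeta\overline{r_\zeta'}.
\]
Divide by $iM\Lambda(\Phi_\zeta-\Phi_\zeta')$, whose modulus exceeds $M\Lambda\eta$. Integrate over $I$, then over $(\xi,\xi')$ and $|\zeta|\le2N$. The result is at most $C_{L,N}/(M\eta)$ in absolute value. Since $\eta$ depends only on $N$ and $\alpha$, this proves \eqref{goal}.
\end{proof}

\section{Global regularity}

We can now argue as for the two dimensional Navier--Stokes equations. On an interval with little dissipation, $\A$ grows by at most a fixed factor.

\begin{lemma}\label{step}
There are constants $\delta\in(0,1]$ and $C_1\ge2$ with the following property. Let $K\ge1$, and let $M$ and $m$ be large depending on $K$. If $I=[t_0,t_1]\subset[0,T_m)$ satisfies
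\[
\A(t_0)\le K\qquad\text{and}\qquad\int_I\D\,dt\le\delta,
\]
then $I$ satisfies $(\mathrm H_L)$ with $L=C_1K$.
\end{lemma}

\begin{proof}
The function $t\mapsto\sup_{[t_0,t]}\A+\int_{t_0}^t\B$ is continuous and starts at a value at most $L/2$. It is thus enough to assume $(\mathrm H_L)$ and to deduce $(\mathrm H_{L/2})$.

Let $N\ge2$. We have $\|v-v^N\|_3\le CN^{-1/2}\|v\|_{H^1}$ and $\|v^N\|_6\le C\|v\|_{H^1}$. By H\"older's inequality,
\begin{align*}
\int|b||\nabla u||\nabla Y|&\le\big\||U^N||\nabla u^N|\big\|\,\B^{1/2}+CN^{-1/2}\A^{1/2}\B,\\
\int|\nabla u||\nabla U||Y|&\le\big\||\nabla U^N||\nabla u^N|\big\|\,\|Y\|+CN^{-1/2}\A^{1/2}\B.
\end{align*}
Lemma \ref{basic} gives $\|W\|\le C$, and Lemma \ref{elliptic} gives $\int_I\|Y\|^2\le C\delta$. By interpolation,
\begin{gather*}
\int_I\|W\|_{H^{1/2}}^2\|\nabla W\|_{H^{1/2}}^2\le C\int_I\A^{1/2}\|Y\|\B^{1/2}\le C\delta^{1/2}L,\\
\int_I\|\nabla W\|_{H^{1/2}}^4\le\int_I\A\B\le L^2.
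\end{gather*}
Lemma \ref{product} and the Cauchy--Schwarz inequality in time now yield
\[
\int_I\NN\,dt\le C\delta^{1/4}L+CN^{-1/2}L^{3/2}+C_{L,N}M^{-1/2}.
\]
Integrate the inequality of Lemma \ref{higher}. Since $\int_I(\D+\mathcal G)\le1+R^2$ and $K\ge1$, there is $C_2\ge1$ such that
\[
\sup_I\A+\int_I\B\le C_2\big(K+\delta^{1/4}L+N^{-1/2}L^{3/2}\big)+C_{L,N}M^{-1/2}.
\]
Take $C_1=8C_2$, $\delta=(8C_2)^{-4}$ and $N=(8C_2)^2L$. Then take $m\ge N$, and $M$ so large that the last term is at most $L/8$. The right side is at most $L/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_3$ be the constant in the inequality $\A\le C_3\D$ of Lemma \ref{elliptic}. Put
\[
n=\lceil(C_0+2)/\delta\rceil,\qquad K_0=\max\{1+R^2,\ C_3(C_0+1)\}.
\]
Choose $M_0$ and $m_0$ so that, for $M\ge M_0$ and $m\ge m_0$, Lemma \ref{step} applies with each of $K=K_0,C_1K_0,\dots,C_1^{n-1}K_0$, and Lemma \ref{elliptic} applies with $L=C_1^nK_0$. Set $\lambda_0=M_0^2$. This number does not depend on $\ve$.

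Suppose that $s<T_m$ and $\A(s)\le K_0$. This is true for $s=0$. Let $t<T_m$ with $s<t\le s+2$. By Lemma \ref{basic}, $\int_s^t\D\le C_0+2$. Hence $[s,t]$ splits into at most $n$ intervals, on each of which $\int\D\le\delta$. Applying Lemma \ref{step} to them in turn, we get
\[
\sup_{[s,t]}\A+\int_s^t\B\le(n+1)C_1^nK_0.
\]
By Lemma \ref{local}, $T_m>s+2$. Moreover $\A\le C_3\D$ on $[s,s+2]$ and $\int_{s+1}^{s+2}\D\le C_0+1$. So there is $s'\in[s+1,s+2]$ with $\A(s')\le K_0$, and we may repeat the argument from $s'$.

It follows that $T_m=\infty$ and $\sup_t\big(\A(t)+\int_t^{t+1}\B\big)\le C$. Lemma \ref{elliptic} and \eqref{rel} also give $|d|^2\le2$ and, after enlarging $M_0$, $\|H\|_{H^1}^2\le C\B$. Lemma \ref{limit} now provides a global strong solution that is smooth for $t>0$ and satisfies \eqref{bound}. It is unique by Lemma \ref{unique}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
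Part (i) follows from Theorem \ref{main} and Lemma \ref{unique}. For part (ii), use \eqref{EI} to choose $s\in(0,t_*)$ such that \eqref{EI} holds from time $s$, $d(s)-e_\infty\in H^2$, and
\[
\|\nabla u(s)\|^2+\|H(s)\|^2\le\frac{R^2}{\min(\nu,\gamma)\,t_*}.
\]
Since $q/M=\ve^{-2}(|d|^2-1)\ge-\ve^{-2}$, identity \eqref{Hid} gives
\[
\|\nabla b\|^2+2k^2\|\nabla\sigma\|^2\le\|H\|^2+2\ve^{-2}\|b\|^2.
\]
Thus $\|W(s)\|_{H^1}\le R'$, where $R'$ depends only on $R,t_*,\ve,\nu,\gamma$. Apply part (i) from time $s$, with $R'$ in place of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainunit}]
Since $|d_0|=1$, the field $W(0)$ does not depend on $\ve$. Fix $\lambda\ge\lambda_0$, and let $(u^\ve,d^\ve)$ be the solution given by Theorem \ref{main}, with molecular field $h^\ve$. By \eqref{bound} and the equations, $\pa_tu^\ve$ and $\pa_td^\ve$ are bounded in $L^2_tH^{-1}_x$ and $L^2_tH^1_x$ on bounded time intervals. Along a sequence $\ve\to0$, therefore, $d^\ve\to d$ locally uniformly, $(u^\ve,\nabla d^\ve)\to(u,\nabla d)$ in $L^2_{\rm loc}$, and $h^\ve\rightharpoonup h$ weakly in $L^2_tH^1_x$. The limit solves \eqref{EL}, has the regularity of a strong solution, and satisfies \eqref{bound}.

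It remains to verify \eqref{unit}. From $\||d^\ve|^2-1\|\le C\ve$ we get $|d|=1$. Passing to the limit in $h^\ve\times d^\ve=\Delta d^\ve\times d^\ve$ shows that the part of $h$ orthogonal to $d$ is $\Delta d+|\nabla d|^2d$. Finally, the inner product of the director equation with $d$ gives
\[
\gamma\,h\cdot d=-d\cdot T[\nabla u,d]=-\kappa\,d\cdot Du\,d.
\]
This is \eqref{unit}.
\end{proof}

\end{document}
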